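\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rema}{Remark}[section]

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Scal}{Scal}

\title{Classification of the mass-like invariants of asymptotically flat metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

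\begin{document}
\maketitle
{\let\thefootnote\relax\footnotetext{Keywords: ADM mass, Gauss--Bonnet--Chern mass, asymptotic symmetries, projective tractors}}

\begin{abstract}
We determine all flux integrals at spatial infinity that are built from the components of an asymptotically flat metric and finitely many of their derivatives, and that are independent of the asymptotic chart. The integrand may be non-linear, of any order and tensor valued, the decay rate and the dimension are arbitrary, and the signature is Riemannian or Lorentzian. Up to fluxes of natural tensors, the invariants are transgressions of products of curvature forms; in degree $k$ there is one family for each partition of $k$. The only scalar ones are the ADM and Gauss--Bonnet--Chern masses. In four spacetime dimensions the only covector valued one is the ADM energy-momentum.
\end{abstract}

\tableofcontents

\section{Introduction}

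A non-compact geometry that approaches a flat model can retain, at infinity, information which no pointwise limit detects. The best known instance is the mass of Arnowitt, Deser and Misner~\cite{ADM61}. For a metric on an end of $\R^n$ such that $g_{ab}-\delta_{ab}=O(r^{-\tau})$ it is, up to normalisation,
\begin{equation}\label{ADM}
m_{\mathrm{ADM}}=\lim_{\rho\to\infty}\int_{r=\rho}(\partial_bg_{ab}-\partial_ag_{bb})\,\nu^a\,\dd S .
\end{equation}
The integrand is not a tensor, and the admissible charts are permuted by an infinite dimensional group of asymptotic symmetries. Nevertheless, Bartnik~\cite{Bar86} and Chru\'sciel~\cite{Chr86} proved that the result does not depend on the chart if $\tau>\frac{n-2}{2}$. An example of Denisov--Solov'ev~\cite{DS83} shows that such a restriction is needed.

Other invariants of this kind have since been found. Ge--Wang--Wu~\cite{GWW14} and Li--Nguyen~\cite{LN13} introduced, for each $k<\frac n2$, a Gauss--Bonnet--Chern mass. It is of degree $k$ in the metric and is meaningful for
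\begin{equation}\label{window}
\frac{n-2k}{k+1}<\tau\leq\frac{n-2k}{k};
\end{equation}
see also~\cite{WW17,Her20}. There are masses involving more derivatives~\cite{ALL22}, and Michel~\cite{Mic11} described a general mechanism producing invariants that are linear in the metric. In Lorentzian signature there is a long list of superpotentials for the total energy-momentum, starting with that of Freud~\cite{Fre39}. In these works a formula is proposed first and its invariance is examined afterwards. This leaves the converse question open: which flux integrals are independent of the chart, and have all the masses been found?

Answers are known at two other kinds of infinity. Cortier--Dahl--Gicquaud~\cite{CDG} classified the mass-like invariants of asymptotically \emph{hyperbolic} metrics that are \emph{linear} in the leading term of the metric, and discovered new tensor valued ones. At \emph{null} infinity, Chru\'sciel--Jezierski--MacCallum~\cite{CJM98} characterised the Trautman--Bondi mass by monotonicity and supertranslation invariance. At spatial infinity the ADM energy is singled out by its role as a Hamiltonian~\cite{RT74}, but we know of no classification of the invariant fluxes.

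In this work we give this classification. As in~\cite{CJM98}, our integrands are arbitrary functions of a finite jet of the metric that depend on the coordinates only through the metric. We call such an integrand \emph{geometric} if, for every metric of rate $\tau$, the fluxes computed in two charts through the same large sphere agree in the limit. We assume neither linearity nor a variational origin. The flux of a natural form, that is, one built covariantly from the curvature, is geometric for a trivial reason. Theorems~\ref{Thm: classification} and~\ref{Thm: decomposition} show that, modulo these, only the transgressions
\begin{equation}\label{Intro: transgression}
\omega^{a_1b_1}\wedge\Omega^{a_2b_2}\wedge\dots\wedge\Omega^{a_kb_k}\wedge\theta^{c_1}\wedge\dots\wedge\theta^{c_{n-2k}}
\end{equation}
remain, and that they occur exactly in the range~\eqref{window}. Here $\theta$, $\omega$ and $\Omega$ are an asymptotically constant orthonormal coframe, its connection form and its curvature. The main consequences for uniqueness are the following:
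\begin{center}
\begin{tabular}{l|l}
geometric integrands & resulting invariants\\ \hline
scalar, any order, $n=3,4$ & ADM mass\\
scalar, any order, $\tau>\frac{n-2}{2}$, evaluated where $\Scal\in L^1$ & ADM mass\\
scalar, second order, even under $x\mapsto-x$ & Gauss--Bonnet--Chern masses\\
covector valued, any order, dimension $3+1$ & ADM energy-momentum
\end{tabular}
\end{center}
The third line is the counterpart at infinity of Lovelock's theorem~\cite{Lov71}. The non-scalar components of~\eqref{Intro: transgression} are flat and non-linear analogues of the masses of~\cite{CDG}. Two kinds of invariants lie outside our problem: those whose integrand contains the coordinates explicitly, such as the centre of mass, and those that are invariant only by virtue of a field equation.

The proof has two parts. Asymptotic symmetries supported in a sparse sequence of shells force the differential of the leading term of a geometric integrand to be gauge invariant. The exact gauge invariant forms are then controlled by the Killing fields of the flat model. These are projective tractors, so that Kostant's theorem applies in every degree.

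We set up the problem in Section~\ref{section: flux} and state the classification in Section~\ref{section: classification}. Section~\ref{section: tractors} contains the algebraic part of the proof and Section~\ref{section: action} the asymptotic part. The uniqueness statements are deduced in Section~\ref{section: uniqueness}.

\section{Flux integrals and the flat model}\label{section: flux}

Throughout, $n\geq3$, $s\in\{0,1\}$, $m=n+s$ and $\tau>0$. The space $V=\R^m$ carries a constant metric $\eta$ with $s$ negative and $n$ positive directions, and $G$ is the identity component of $\mathrm{SO}(V,\eta)$. This group is semisimple, so an invariant vector can always be lifted to an invariant vector through a surjection of finite dimensional representations. We fix a finite dimensional real representation $W$ of $G$. All fields are smooth.

\subsection{Ends and their asymptotic symmetries}

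Let $\C=\{x\in V:\eta(x,x)>0\}$. The rays of $\C$ form the spatial boundary of the projective compactification of $V$, which is a sphere if $s=0$ and de Sitter space if $s=1$; compare~\cite{AR92}. An \emph{end} is an open subset of $V$ which, for each compact $K\subset\C$, contains $\rho K$ for all large $\rho$. We shrink ends without comment. For a function $u$ on an end, $u=O(r^{-a})$ means that $\rho^au(\rho\,\cdot)$ stays bounded in $C^j(K)$ as $\rho\to\infty$, for all $j$ and $K$. For tensors the notation refers to Cartesian components.

\begin{defi}
We denote by $\M_\tau$ the set of metrics $g=\eta+h$ on an end with $h=O(r^{-\tau})$. We denote by $\D_\tau$ the set of \textbf{asymptotic symmetries}, that is, of diffeomorphisms between ends of the form
\[
\Psi(x)=Ax+\zeta(x),\qquad A\in G,\quad\partial\zeta=O(r^{-\tau}).
\]
\end{defi}

For such a map, $\rho^{-1}\Psi(\rho\,\cdot)\to A$ smoothly on compact subsets of $\C$. Hence pullback by $\Psi$ preserves the estimates $O(r^{-a})$, and it preserves $\M_\tau$. When $s=0$, any two equally oriented charts of rate $\tau$ differ by an element of $\D_\tau$~\cite{Bar86,Chr86}. For $s=1$ see~\cite{Chr88}.

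A \emph{unit sphere} is an oriented sphere $S=\Pi\cap\{\eta(x,x)=1\}$, where $\Pi\subset V$ is a positive definite linear subspace of dimension $n$.

\subsection{Integrands}

An \emph{integrand} is a smooth map $U$ from a neighbourhood of $0$ in the space of jets $(h,\partial h,\dots,\partial^Nh)$, for some $N$, to $\Lambda^pV^*\otimes W$. Unless stated otherwise, $p=n-1$. It assigns to $g=\eta+h$ a $W$-valued $p$-form $U[g]$, and $(\dd U)[g]=\dd(U[g])$ defines another integrand.

A monomial $\partial^{\alpha_1}h\cdots\partial^{\alpha_k}h$ has \emph{degree} $k$ and \emph{weight} $w=\sum|\alpha_i|$. We write $U_{k,w}$ for the part of degree $k$ and weight $w$ in the Taylor series of $U$ at $0$. It is a polynomial, so $U_{k,w}(h)$ makes sense for every $h$. On $\M_\tau$ its flux through $\rho S$ is $O(\rho^{e(k,w)})$, where
\begin{equation}
e(k,w)=n-1-w-k\tau.
\end{equation}
We call $(k,w)$ \emph{relevant} if $e(k,w)\geq0$, and \emph{marginal} if $0\leq e(k,w)<\tau$. Thus $(k,w)$ is marginal when it is relevant and $(k+1,w)$ is not. There are finitely many relevant pairs, and $(k,2k-1)$ is marginal exactly when~\eqref{window} holds.

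\begin{defi}\label{Def: geometric}
An integrand $U$ is \textbf{geometric} (at rate $\tau$) if
\begin{equation}\label{geometric}
\lim_{\rho\to\infty}\int_{\rho S}\big(A\cdot U[\Psi^*g]-\Psi^*U[g]\big)=0
\end{equation}
for all $g\in\M_\tau$, all $\Psi\in\D_\tau$ and all unit spheres $S$. Here $A$ is the linear part of $\Psi$, acting on $W$. The integrand is \textbf{null} if $\int_{\rho S}U[g]\to0$ for all such $g$ and $S$. Two integrands are \textbf{equivalent}, written $U\sim U'$, if their difference is null.
\end{defi}

\begin{rema}
Condition~\eqref{geometric} separates independence of the chart from convergence, which is a property of the individual metric. Suppose that $s=0$ and that $\dd U[g]$ is integrable. By Stokes' theorem the fluxes of $U[g]$ through $\rho S$ and $\Psi(\rho S)$ have a common limit $m_U(g)$. Then~\eqref{geometric} says exactly that $m_U(\Psi^*g)$ exists and that $A\cdot m_U(\Psi^*g)=m_U(g)$.
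\end{rema}

\subsection{Natural integrands and transgressions}

For $g$ close to $\eta$, the $V$-valued form $\theta[g]=(\eta^{-1}g)^{1/2}\dd x$ is an orthonormal coframe. Let $\omega$ and $\Omega$ be its connection and curvature forms, with values in $\Lambda^2V\simeq\mathfrak{so}(V)$. Their linearisations at $\eta$ are
\begin{equation}\label{linearised}
\dot\omega_{ab}=\tfrac12(\partial_bh_{ac}-\partial_ah_{bc})\,\dd x^c,\qquad
\dot\Omega_{ab}=\dd\dot\omega_{ab}=\tfrac12\dot R_{abcd}\,\dd x^c\wedge\dd x^d .
\end{equation}

Let $f$ be a $G$-equivariant polynomial in the tensors $R,\nabla R,\nabla^2R,\dots$, with values in $\Lambda^{n-1}V^*\otimes W$. Evaluating it in the coframe $\theta[g]$ gives an integrand $N_f$, which we call \emph{natural}. We say that $N_f$ has \emph{type} $(k,w)$ if $f$ is homogeneous of degree $k\geq1$ and of weight $w$, where $\nabla^jR$ has weight $j+2$. In that case $w\geq2k$, all Taylor components of $N_f$ have weight $w$ and degree at least $k$, and
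\[
(N_f)_{k,w}=f(\dot R,\partial\dot R,\dots).
\]
When $W=\R$, the form $N_f[g]$ does not depend on the coframe.

Let $2\leq2k<n$ and let $\ell:\Sym^k(\Lambda^2V)\otimes\Lambda^{n-2k}V\to W$ be linear and $G$-equivariant. The corresponding \emph{transgression} is
\begin{equation}
T_\ell[g]=\ell\big(\omega\wedge\Omega^{k-1}\wedge\theta^{n-2k}\big).
\end{equation}
Its components have weight $2k-1$ and degree at least $k$, and we say that it has type $(k,2k-1)$. Moreover
\begin{equation}\label{dT}
\dd (T_\ell)_{k,2k-1}=\ell\big(\dot\Omega^k\wedge\dd x^{n-2k}\big)\in(\PP_k\otimes W)^G,
\end{equation}
where $\PP_k$ denotes the span of the $n$-forms
\[
\dot\Omega_{a_1b_1}\wedge\dots\wedge\dot\Omega_{a_kb_k}\wedge\dd x^{c_1}\wedge\dots\wedge\dd x^{c_{n-2k}}.
\]
Every element of $(\PP_k\otimes W)^G$ arises from some $\ell$.

When $s=0$, $W=\R$ and $\ell$ is the volume form $\epsilon$, we write $T^{(k)}$ for $T_\ell$. This is Chern's form, and its flux is a non-zero multiple of the $k$-th Gauss--Bonnet--Chern mass~\cite{WW17}. By~\eqref{linearised}, the linear part of $T^{(1)}$ is a multiple of the integrand in~\eqref{ADM}.

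\section{Classification of geometric integrands}\label{section: classification}

\subsection{Resulting invariants}

The representation $W$ is the sum of trivial representations and of a representation without fixed vectors. It is therefore enough to treat these two cases.

\begin{theo}\label{Thm: classification}
Let $U$ be an integrand with values in $W$, and let $\tau>0$.
\begin{enumerate}
\item Suppose that $W=\R$ and $s=0$. Then $U$ is geometric if and only if
\[
U\sim N+\sum_kc_k\,T^{(k)},
\]
where $N$ is natural and $k$ runs over the positive integers satisfying~\eqref{window}. The constants $c_k$ are determined by $U$.
\item Suppose that $W=\R$ and $s=1$. Then $U$ is geometric if and only if it is equivalent to a natural integrand.
\item Suppose that $W^G=0$. Then $U$ is geometric if and only if it is equivalent to a sum of natural integrands and of transgressions, all of marginal type. For each $k$ satisfying~\eqref{window}, the element~\eqref{dT} of $(\PP_k\otimes W)^G$ is determined by $U$.
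\end{enumerate}
\end{theo}

In all three cases, the space of geometric integrands, modulo null ones and the natural ones just described, is $\bigoplus_k(\PP_k\otimes W)^G$, with $k$ as in~\eqref{window}. The next result makes this space explicit. We write $\Sch_\mu$ for the Schur functor of a partition $\mu$, with $\Sch_{(1,1)}=\Lambda^2$.

\begin{theo}\label{Thm: decomposition}
Let $2\leq2k<n$. As a representation of $G$,
\[
\PP_k\simeq\bigoplus_{\pi}\Sch_{\mu(\pi)}V,\qquad
\mu(\pi)=(\pi_1+1,\pi_1+1,\dots,\pi_k+1,\pi_k+1,1^s),
\]
where $\pi=(\pi_1\geq\dots\geq\pi_k\geq0)$ runs over the partitions of $k$. The space $\PP_k^G$ is spanned by $\epsilon(\dot\Omega^k\wedge\dd x^{n-2k})$ if $s=0$, and is zero if $s=1$.
\end{theo}

\subsection{Derivation of the sufficient condition in Theorem~\ref{Thm: classification}}

This direction follows the usual pattern of invariance proofs~\cite{Bar86,Mic11,Her20}.

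\begin{prop}\label{Prop: sufficiency}
Natural integrands with $W=\R$ are geometric. For any $W$, natural integrands and transgressions of marginal type are geometric.
\end{prop}
\begin{proof}
Both $\theta=\theta[\Psi^*g]$ and $\hat\theta=A^{-1}\Psi^*\theta[g]$ are orthonormal coframes of $\Psi^*g$ of the form $\dd x+O(r^{-\tau})$. Hence $\hat\theta=e^b\theta$, where $b=O(r^{-\tau})$ takes values in $\mathfrak{so}(V)$. For $U=N_f$ or $U=T_\ell$, equivariance shows that $A^{-1}\cdot\Psi^*U[g]$ is given by the same formula as $U[\Psi^*g]$, with $\hat\theta$ in place of $\theta$.

This replacement multiplies $N_f$ by $e^b$, acting on $W$. The change is zero if $W=\R$, and in general it is $O(r^{-w-(k+1)\tau})$ for type $(k,w)$.

For $T_\ell$ we use
\[
\hat\omega=\omega-\dd b+O(r^{-1-2\tau}),\quad\hat\Omega=\Omega+O(r^{-2-2\tau}),\quad
\dd\Omega=O(r^{-3-2\tau}),\quad\dd\theta=O(r^{-1-\tau}),
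\]
the third estimate being the Bianchi identity. With $w=2k-1$, the change in $T_\ell$ is then
\[
-\dd\,\ell\big(b\,\Omega^{k-1}\wedge\theta^{n-2k}\big)+O(r^{-w-(k+1)\tau}).
\]
In both cases the flux changes by $O(\rho^{e(k+1,w)})$, which tends to zero for a marginal type.
\end{proof}

\section{Projective tractors and gauge invariant forms}\label{section: tractors}

In this section all forms are real valued and their components are polynomials, with constant coefficients, in the jets of $h$. Such a form is \emph{exact} if it is the differential of another one. It is \emph{gauge invariant} if it is unchanged by $h_{ab}\mapsto h_{ab}+\partial_a\xi_b+\partial_b\xi_a$ for every $1$-form $\xi$. The metric $\eta$ plays no role in these notions, and our constructions are $\mathrm{GL}(V)$-equivariant.

\subsection{The Killing operator}

By a \emph{module} we mean a module over the algebra $\Sym(V)=\R[\partial_1,\dots,\partial_m]$. Tensor products are taken over $\R$, and $\partial_a$ acts on them by the Leibniz rule. Let
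\[
F_1=\Sym(V)\otimes\Sym^2V,\qquad F_0=\Sym(V)\otimes V
\]
be the free modules of linear differential expressions in $h_{ab}$ and in $\xi_a$. The substitution $h_{ab}=\partial_a\xi_b+\partial_b\xi_a$ is a map $\kappa:F_1\to F_0$. Its kernel $L$ and cokernel $\K$ fit into the exact sequence
\begin{equation}\label{four term}
0\longrightarrow L\longrightarrow F_1\stackrel{\kappa}{\longrightarrow}F_0\longrightarrow\K\longrightarrow0 .
\end{equation}

The jets at a point of the tensors $\partial_a\xi_b+\partial_b\xi_a$ form a linear subspace whose annihilator is $L$. The gauge invariant polynomials of degree $k$ are therefore the elements of $\Sym^kL$. The identity
\begin{equation}\label{prolongation}
2\,\partial_a\partial_b\xi_c=\kappa(\partial_ah_{bc}+\partial_bh_{ac}-\partial_ch_{ab})
\end{equation}
and a dimension count show that $\kappa$ is injective in weight $1$. It is clearly injective in weight $0$. We obtain:

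\begin{lemm}\label{Lemma: weight}
A non-zero gauge invariant form of degree $k$ and weight $w$ satisfies $w\geq2k$.
\end{lemm}

By~\eqref{prolongation}, $\K$ has a basis consisting of the classes of $\xi_a$ and of $\xi_{ab}=\frac12(\partial_a\xi_b-\partial_b\xi_a)$, $a<b$. In $\K$ we have $\partial_a\xi_b=\xi_{ab}$ and $\partial_c\xi_{ab}=0$. Now consider the module
\[
\T=\R X\oplus V,\qquad\partial_aX=e_a,\quad\partial_ae_b=0,
\]
where $(e_a)$ is the basis of $V$. These are the equations of the projective tractor connection of flat space in an affine chart~\cite{BEG94}. The assignment $\xi_a\mapsto X\wedge e_a$, $\xi_{ab}\mapsto e_a\wedge e_b$ is an isomorphism
\begin{equation}\label{Killing tractor}
\K\simeq\Lambda^2\T .
\end{equation}
This is the well known projective description of Killing fields; see~\cite{Eas00}. Its advantage is that the action of the $\partial_a$ extends to the reductive algebra $\mathfrak{gl}(\T)$.

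For a module $M$, set $C_q(M)=M\otimes\Lambda^{m-q}V^*$, with differential $\dd=\dd x^a\wedge\partial_a$, and let $H_q(M)$ be the homology of this complex. It is the Lie algebra homology $H_q(V;M)$ tensored with $\Lambda^mV^*$. We omit this last factor when naming representations. We shall use Kostant's theorem~\cite{Kos61} for the nilradical $V\subset\mathfrak{gl}(\T)$, in the following form. If $\lambda$ is a partition with at most $m+1$ parts and $0\leq p\leq m$, then, as a representation of $\mathrm{GL}(V)$,
\begin{equation}\label{Kostant}
H_p(\Sch_\lambda\T)\simeq\Sch_{(\lambda_1+1,\dots,\lambda_p+1,\lambda_{p+2},\dots,\lambda_{m+1})}V .
\end{equation}

\subsection{Exact gauge invariant forms}

\begin{lemm}\label{Lemma: shift}
Let $M$ be a module and $q\geq0$.
\begin{enumerate}
\item If $q>0$ then $H_q(F_0\otimes M)=H_q(F_1\otimes M)=0$. Moreover $H_0(F_1\otimes M)\simeq\Sym^2V\otimes M$, naturally in $M$.
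\item There is a natural isomorphism
\[
\beta:H_{q+2}(\K\otimes M)\longrightarrow\ker\big(H_q(L\otimes M)\to H_q(F_1\otimes M)\big).
\]
For every cycle $z\in C_{q+2}(M)$ it satisfies $\beta[\xi_{ab}\otimes z]=-[\dot\Omega_{ab}\wedge z]$.
\end{enumerate}
\end{lemm}
\begin{proof}
Let $F=\Sym(V)\otimes Y$ be free. Consider the map $\Sym(V)\otimes(Y\otimes M)\to F\otimes M$ which sends $D\otimes y\otimes v$ to $D(y\otimes v)$. We have $D(y\otimes v)=Dy\otimes v$ modulo terms with fewer derivatives on $y$, so this map is bijective. Thus $F\otimes M$ is free on $Y\otimes M$, and the first point is the exactness of the Koszul complex.

Split~\eqref{four term} into two short exact sequences at $\kappa(F_1)$ and tensor them with $M$. This gives connecting maps
\[
H_{q+2}(\K\otimes M)\longrightarrow H_{q+1}(\kappa(F_1)\otimes M)\longrightarrow H_q(L\otimes M).
\]
By the first point, the first map is bijective, and the second is injective with image the stated kernel. Let $\beta$ be their composition. By~\eqref{linearised} we have $\dd\xi_{ab}=-\kappa(\dot\omega_{ab})$ with coefficients in $F_0$, and $\dd\dot\omega_{ab}=\dot\Omega_{ab}$. The formula follows.
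\end{proof}

\begin{prop}\label{Prop: kernel}
Let $k\geq1$, $q\geq0$ and $p=2k+q$. The kernel of $H_q(L^{\otimes k})\to H_q(F_1^{\otimes k})$ vanishes if $p>m$. Otherwise it is spanned by the classes of
\begin{equation}\label{products}
\dot\Omega_{a_1b_1}\wedge\dots\wedge\dot\Omega_{a_kb_k}\wedge\dd x^{c_1}\wedge\dots\wedge\dd x^{c_{m-p}},
\end{equation}
where the $i$-th curvature form has its coefficients in the $i$-th factor. It is a sum of representations $\Sch_\mu V$ in which $\mu$ has exactly $p$ non-zero parts.
\end{prop}
\begin{proof}
By the first point of Lemma~\ref{Lemma: shift}, the map $H_q(F_1\otimes L^{\otimes(k-1)})\to H_q(F_1^{\otimes k})$ is injective. Applying the second point to each factor in turn, we identify the kernel with
\[
H_{q+2}(\K\otimes L^{\otimes(k-1)})\simeq H_{q+4}(\K^{\otimes2}\otimes L^{\otimes(k-2)})\simeq\dots\simeq H_p(\K^{\otimes k}).
\]
This vanishes if $p>m$, so suppose that $p\leq m$.

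By~\eqref{Killing tractor}, $\K^{\otimes k}$ is a direct sum of modules $\Sch_\lambda\T$ with $|\lambda|=2k$. Such a partition has at most $2k\leq p$ non-zero parts. By~\eqref{Kostant}, $H_p(\K^{\otimes k})$ is therefore a sum of representations $\Sch_\mu V$ with $\mu=(\lambda_1+1,\dots,\lambda_p+1)$.

In particular, the homothety of $V$ of ratio $t$ acts on $H_p(\K^{\otimes k})$ by $t^{2k+p}$. Since $\K=V\oplus\Lambda^2V$, the chains on which it acts in this way are spanned by the elements
\[
\xi_{a_1b_1}\otimes\dots\otimes\xi_{a_kb_k}\,\dd x^{c_1}\wedge\dots\wedge\dd x^{c_{m-p}}.
\]
These are cycles, so their classes span the homology. Applying the formula for $\beta$ to one factor after the other sends them to~\eqref{products}, up to sign.
\end{proof}

\begin{coro}\label{Coro: Poincare}
Every gauge invariant form is a polynomial in $\dot R,\partial\dot R,\dots$. Let $P$ be an exact gauge invariant $n$-form of degree $k\geq1$ and weight $w+1$.
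\begin{enumerate}
\item If $w\neq2k-1$, then $P=\dd Q$ with $Q$ gauge invariant, of degree $k$ and weight $w$.
\item If $w=2k-1$ and $2k<n$, then $P\in\PP_k$.
\end{enumerate}
\end{coro}
\begin{proof}
The map $H_0(L)\to H_0(F_1)$ vanishes, since $L$ contains nothing of weight $0$. By Proposition~\ref{Prop: kernel} with $k=1$ and $q=0$, the quotient $L/\sum_a\partial_aL$ is spanned by the components of $\dot R$. By induction on the weight these generate $L$, which proves the first statement.

Polarisation $\Sym^kF_1\to F_1^{\otimes k}$ and multiplication $F_1^{\otimes k}\to\Sym^kF_1$ commute with $\dd$. The polarisation of $P$ thus defines a class in the kernel of Proposition~\ref{Prop: kernel}, with $q=s$. It is consequently the sum of a boundary in $C_s(L^{\otimes k})$ and of a combination of the forms~\eqref{products}, which have weight $2k$. We multiply the factors and keep the terms of weight $w+1$. If $w=2k-1$, the boundary term disappears by Lemma~\ref{Lemma: weight}.
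\end{proof}

\begin{rema}
Corollary~\ref{Coro: Poincare} is a form of the covariant Poincar\'e lemma of linearised gravity, see~\cite{BDK90,BDGH01}, and is related to Gilkey's theorem~\cite{Gil75}. Connecting homomorphisms are used to prove a special case in~\cite[Appendix~B]{Third}. We have given a proof because we need the top form degree, with primitives that do not contain $x$, as well as the last statement of Proposition~\ref{Prop: kernel}.
\end{rema}

\subsection{Derivation of Theorem~\ref{Thm: decomposition}}

We use three classical facts~\cite{GW09}.
\begin{itemize}
\item $\Sym^k(\Lambda^2V)$ is the sum, without multiplicity, of the $\Sch_\lambda V$ with $\lambda=(\pi_1,\pi_1,\dots,\pi_k,\pi_k)$, where $\pi$ is a partition of $k$.
\item (Pieri's rule) $\Sch_\lambda V\otimes\Lambda^pV$ is the sum, without multiplicity, of the $\Sch_\mu V$ such that $\mu$ is obtained from $\lambda$ by adding $p$ boxes in distinct rows.
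\item $(\Sch_\mu V)^G$ is a line if $\mu_1,\dots,\mu_m$ all have the same parity, and is zero otherwise.
\end{itemize}

Let $p=2k+s$, so that $p<m$. The elements of $\PP_k$ are exact and of weight $2k$, and $C_s(L^{\otimes k})$ contains no non-zero boundary of that weight. Polarisation therefore embeds $\PP_k$ in the kernel of Proposition~\ref{Prop: kernel}, and all constituents of $\PP_k$ have exactly $p$ rows. On the other hand, $\PP_k$ is by definition a quotient of $\Sym^k(\Lambda^2V)\otimes\Lambda^pV$. The constituents of this product with exactly $p$ rows are the $\Sch_{\mu(\pi)}V$, each occurring once. It remains to see that none of them maps to zero.

The highest weight vector of $\Sch_{\mu(\pi)}V$ is $v\otimes e_1\wedge\dots\wedge e_p$, where $v$ is the highest weight vector of $\Sch_\lambda V$. Here $v$ is a non-zero polynomial of degree $k$ in the $e_a\wedge e_b$ with $a,b\leq2k$. Up to sign, the image in $\PP_k$ is
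\[
v(\dot\Omega)\wedge\dd x^{p+1}\wedge\dots\wedge\dd x^m.
\]
Take covectors $\alpha_i,\gamma_i$ in the span of $\dd x^1,\dots,\dd x^{2k}$, and let $\sigma_i=\alpha_i\wedge\gamma_i$. Each $\sigma_i\otimes\sigma_i$ is an algebraic curvature tensor, and hence a value of $\dot R$. On these $k$ tensors the polarisation of $v(\dot\Omega)$ equals
\[
v(\sigma_1,\dots,\sigma_k)\;\sigma_1\wedge\dots\wedge\sigma_k .
\]
Both factors are non-zero polynomials in the $\alpha_i$ and $\gamma_i$, the first because decomposable $2$-forms span all $2$-forms. Their product is thus non-zero, and the decomposition follows.

Finally, $\mu(\pi)_m=0$, so there is a fixed vector only if all parts of $\mu(\pi)$ are even. This requires $s=0$ and all $\pi_i$ odd, that is, $\pi=(1,\dots,1)$. The invariant form $\epsilon(\dot\Omega^k\wedge\dd x^{n-2k})$ does not vanish when $\dot\Omega^{ab}=\dd x^a\wedge\dd x^b$, so it spans the fixed line. \qed

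\section{The action of asymptotic symmetries on integrands}\label{section: action}

We now turn condition~\eqref{geometric} into algebraic identities. For an integrand $U$, let $U^w$ be the sum of the $U_{k,w}$ over those $k$ for which $(k,w)$ is relevant. By Taylor's formula there is $\gamma>0$ such that
\begin{equation}\label{Taylor}
U[g]=\sum_wU^w[g]+O(r^{1-n-\gamma})\qquad\text{for all }g\in\M_\tau .
\end{equation}
The flux of the remainder through $\rho S$ or $\Psi(\rho S)$ tends to zero.

\subsection{Test metrics and test symmetries}

Let $S$ be a unit sphere and $t\in\R$. Let $H$ be a symmetric tensor and $\Xi$ a vector field, both compactly supported in $\C$, and let $\phi_\eps$ be the flow of $\Xi$. Choose a compact $K\subset\C$ whose interior contains $S$ and both supports. Choose a geometric sequence $\rho_j\to\infty$ such that the sets $\rho_jK$ are disjoint, and put $\eps_j=t\rho_j^{-\tau}$. We define
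\begin{equation}\label{test}
g(x)=\eta+\eps_jH(x/\rho_j),\qquad\Psi(x)=\rho_j\,\phi_{\eps_j}(x/\rho_j)\qquad\text{for }x\in\rho_jK,
\end{equation}
and $g=\eta$, $\Psi(x)=x$ elsewhere. Then $g\in\M_\tau$ and $\Psi\in\D_\tau$, with $A=1$.

We shall use the following observation: for constants $a_{k,w}\in W$,
\begin{equation}\label{separation}
\sum_{(k,w)\text{ relevant}}t^k\rho_j^{e(k,w)}a_{k,w}\xrightarrow[j\to\infty]{}0\quad\text{for all }t
\qquad\Longrightarrow\qquad\text{all }a_{k,w}=0 .
\end{equation}
Indeed, the exponents are non-negative, so the coefficient of each power of $\rho_j$ is a vanishing polynomial in $t$. Moreover $k$ and $e(k,w)$ determine $w$.

\begin{lemm}\label{Lemma: spheres}
Let $D(H,\Xi)$ be an $(n-1)$-form whose components are polynomials, with constant coefficients, in the jets of $H$ and $\Xi$. Suppose that it is homogeneous under the rescaling $(H,\Xi)\mapsto(H(\cdot/\rho),\rho\,\Xi(\cdot/\rho))$. If $\int_SD(H,\Xi)=0$ for all unit spheres $S$ and all $H,\Xi$ compactly supported in $\C$, then $\dd D=0$ identically.
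\end{lemm}
\begin{proof}
The integral depends only on the germs of $H$ and $\Xi$ along $S$, so it vanishes for all $H$ and $\Xi$ on $V$. Translating and rescaling these fields, we see that $D$ has zero flux through every round sphere in every positive definite affine $n$-plane. Applying Stokes' theorem on small balls, we find that $\dd D$ vanishes on all positive definite $n$-planes. These form an open subset of the Grassmannian, so $\dd D=0$.
\end{proof}

\begin{prop}\label{Prop: null}
An integrand $U$ is null if and only if $\dd U_{k,w}=0$ for all relevant $(k,w)$. Null integrands are geometric.
\end{prop}
\begin{proof}
For the metric~\eqref{test}, the flux of $U$ through $\rho_jS$ is
\[
\sum_{(k,w)\text{ relevant}}t^k\rho_j^{e(k,w)}\int_SU_{k,w}(H)+o(1).
\]
If $U$ is null, then~\eqref{separation} and Lemma~\ref{Lemma: spheres} give $\dd U_{k,w}=0$.

Conversely, suppose that $\dd U_{k,w}=0$, and let $\Sigma$ be a closed oriented $(n-1)$-dimensional submanifold of the domain of $h$. Extend $h$ from a neighbourhood of $\Sigma$ to all of $V$. Then $U_{k,w}(h)$ is a closed form on $V$, so its integral over $\Sigma$ vanishes. By~\eqref{Taylor}, the fluxes of $U$ through $\rho S$ and $\Psi(\rho S)$ tend to zero for every metric in $\M_\tau$. Thus $U$ is null and geometric.
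\end{proof}

Together with Proposition~\ref{Prop: sufficiency}, this proves that the conditions of Theorem~\ref{Thm: classification} are sufficient.

\subsection{The constraints on a geometric integrand}

Let $Z$ be an integrand of any form degree. We measure its failure to commute with diffeomorphisms by the Taylor coefficients $\delta_kZ$ in the formal expansion
\begin{equation}\label{defect}
Z[\phi_\eps^*(\eta+\eps H)]-\phi_\eps^*Z[\eta+\eps H]=\sum_{k\geq1}\eps^k\,\delta_kZ(H,\Xi).
\end{equation}
The Taylor series of $\phi_\eps^*$ is $\exp(\eps\mathcal{L}_\Xi)$. Hence $\delta_kZ$ is a polynomial, with constant coefficients, in the jets of $H$ and $\Xi$, and it is defined without any support condition. It is linear in $Z$, and $\dd\delta_kZ=\delta_k\dd Z$. If $Z$ has a single weight, then $\delta_kZ$ is homogeneous in the sense of Lemma~\ref{Lemma: spheres}. If the Taylor series of $Z$ has no terms of degree less than $k$, and $Z_k$ is its part of degree $k$, then
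\begin{equation}\label{leading defect}
\delta_kZ(H,\Xi)=Z_k(H+\mathcal{L}_\Xi\eta)-Z_k(H).
\end{equation}
In that case $\delta_kZ=0$ means that $Z_k$ is gauge invariant.

The group $G$ acts on integrands by $Z^A[g]=A^{-1}\cdot A^*Z[(A^{-1})^*g]$. This action preserves degree and weight, and commutes with $\dd$.

\begin{prop}\label{Prop: constraints}
Let $U$ be geometric and let $(k,w)$ be relevant. Then $\dd U_{k,w}$ is $G$-invariant, and $\delta_k(\dd U^w)=0$ if $k\geq1$.
\end{prop}
\begin{proof}
Condition~\eqref{geometric} for the linear map $\Psi=A$ says that $U-U^A$ is null. The first claim thus follows from Proposition~\ref{Prop: null}.

For the second, insert the pair~\eqref{test} in~\eqref{geometric}, with $\rho=\rho_j$. After rescaling, the contribution of $U^w$ is $\rho_j^{n-1-w}$ times the integral over $S$ of the left-hand side of~\eqref{defect}, with $Z=U^w$ and $\eps=\eps_j$. Expand this in $\eps_j$ up to the last relevant degree. The remainder then tends to zero, and with~\eqref{Taylor} we obtain
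\[
\sum_{(k,w)\text{ relevant},\,k\geq1}t^k\rho_j^{e(k,w)}\int_S\delta_kU^w(H,\Xi)\longrightarrow0 .
\]
We conclude by~\eqref{separation} and Lemma~\ref{Lemma: spheres}.
\end{proof}

The lower bound in~\eqref{window} comes from an obstruction in the next degree. For $s=0$ and $2\leq2k<n$, consider the Gauss--Bonnet form
\[
E[g]=\epsilon\big(\Omega^k\wedge\theta^{n-2k}\big).
\]
It commutes with orientation preserving diffeomorphisms, so all $\delta_jE$ vanish. Its Taylor components $E_k,E_{k+1},\dots$ have weight $2k$, and $E_k=\dd T^{(k)}_{k,2k-1}$.

\begin{lemm}\label{Lemma: obstruction}
Let $s=0$ and $c\in\R$, and let $Y$ be a real valued integrand of weight $2k-1$. Suppose that $\dd Y-cE$ has no terms of degree at most $k$, and that $\delta_{k+1}(\dd Y)=0$. Then $c=0$.
\end{lemm}
\begin{proof}
By~\eqref{leading defect}, the part of degree $k+1$ of $\dd Y-cE$ is gauge invariant. It has weight $2k$, so it vanishes by Lemma~\ref{Lemma: weight}. Thus $cE_{k+1}$ is exact, and $c\int_VE_{k+1}(h)=0$ for all compactly supported $h$. It suffices to show that this last integral is not identically zero.

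Under a compactly supported variation $\theta'$ of the coframe, the variation of $\Omega$ is the covariant exterior derivative of the variation of $\omega$. This does not contribute to $\int_VE$, because $\epsilon$, $\Omega$ and $\theta$ are covariantly closed. The variation of $\int_VE$ is therefore
\[
(n-2k)\int_V\epsilon\big(\Omega^k\wedge\theta^{n-2k-1}\wedge\theta'\big).
\]
Let $\chi$ be a compactly supported function. Taking the terms of degree $k$ in $h$, we find that the derivative of $\int_VE_{k+1}$ at $h$ in the direction $\chi\eta$ is
\[
\frac{n-2k}{2}\int_V\chi\,E_k(h).
\]
This is non-zero for suitable $h$ and $\chi$, since $E_k\neq0$.
\end{proof}

\subsection{Derivation of the necessary condition in Theorem~\ref{Thm: classification}}\label{ssection: necessity}

Let $U$ be geometric. We subtract geometric integrands of the stated kinds until all relevant components are closed; what is left is null by Proposition~\ref{Prop: null}. Each integrand that we subtract has a single weight, so the weights can be treated separately.

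Fix $w$, and suppose that $P=\dd U_{k,w}\neq0$ for some relevant pair $(k,w)$. Take $k$ minimal. Then $k\geq1$, since terms of degree $0$ are constant. By Proposition~\ref{Prop: constraints} and~\eqref{leading defect}, $P$ is both $G$-invariant and gauge invariant. We apply Corollary~\ref{Coro: Poincare} to its components in $W$ and lift invariant vectors to invariant vectors. There are two possibilities.
\begin{enumerate}
\item[(a)] $w\neq2k-1$, and $P=\dd(N_f)_{k,w}$ for a natural integrand $N_f$ of type $(k,w)$.
\item[(b)] $w=2k-1$. Then $n-2k\geq k\tau>0$ and $P\in(\PP_k\otimes W)^G$, so $P=\dd(T_\ell)_{k,w}$ for some $\ell$.
\end{enumerate}

\paragraph{Scalar integrands.}
Let $W=\R$. In case (a), $U-N_f$ is geometric, and its components of weight $w$ and degree at most $k$ are closed. We replace $U$ by $U-N_f$ and repeat the argument. This happens finitely many times, as $k$ increases at each step.

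By Theorem~\ref{Thm: decomposition}, case (b) can occur only if $s=0$, and then $P=cE_k$ with $c\neq0$. If $(k+1,w)$ were relevant, Proposition~\ref{Prop: constraints} would allow us to apply Lemma~\ref{Lemma: obstruction} to $Y=U^w$, giving $c=0$. So $(k,w)$ is marginal, which is condition~\eqref{window}. Hence $U-cT^{(k)}$ is geometric, and all its relevant components of weight $w$ are closed.

To prove that the constants are unique, suppose that $N+\sum c_kT^{(k)}$ is null. Fix $k$ as in~\eqref{window} and let $Y$ be the part of $N$ of weight $2k-1$. By Proposition~\ref{Prop: null}, $\dd Y+c_kE$ has no terms of degree at most $k$. Since $Y$ is natural and real valued, $\delta_{k+1}(\dd Y)=0$. Lemma~\ref{Lemma: obstruction} gives $c_k=0$.

\paragraph{Tensor valued integrands.}
Let $W^G=0$. Take $\Xi(x)=Bx$ with $B\in\mathfrak{so}(V)$, so that $\phi_\eps=e^{\eps B}$ preserves $\eta$. The integrand $Z=\dd U^w$ is $G$-invariant, which means that $\phi_\eps^*Z[g]=e^{\eps B}\cdot Z[\phi_\eps^*g]$. The left-hand side of~\eqref{defect} is therefore
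\[
(1-e^{\eps B})\cdot Z[\eta+\eps\phi_\eps^*H]=-\eps^{k+1}B\cdot P(H)+O(\eps^{k+2}),
\]
where $B$ acts on $W$. If $(k+1,w)$ were relevant, Proposition~\ref{Prop: constraints} would give $B\cdot P=0$ for all $B$. Then $P$ would take its values in $W^G=0$, a contradiction.

So $(k,w)$ is marginal, and the integrand $N_f$ or $T_\ell$ found above is geometric. After subtracting it, all relevant components of weight $w$ are closed.

Finally, let $(k,2k-1)$ be marginal. Each weight has at most one marginal degree, and no natural integrand has type $(k,2k-1)$. In any decomposition of $U$, the element~\eqref{dT} is therefore equal to $\dd U_{k,2k-1}$. This completes the proof of Theorem~\ref{Thm: classification}. \qed

\section{Uniqueness of mass and energy-momentum}\label{section: uniqueness}

\subsection{Scalar masses}

In this subsection $s=0$ and $W=\R$. We write $U_{\mathrm{ADM}}$ for the integrand in~\eqref{ADM}.

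\begin{coro}\label{Coro: ADM}
Let $U$ be a geometric integrand of any order.
\begin{enumerate}
\item Let $n\in\{3,4\}$. If $\frac{n-2}{2}<\tau\leq n-2$, then $U\sim c\,U_{\mathrm{ADM}}$ for a constant $c$. At every other rate $U$ is null.
\item Let $n$ be arbitrary and $\tau>\frac{n-2}{2}$. Then there are constants $c$ and $a_j$ such that
\[
U\sim c\,U_{\mathrm{ADM}}+\sum_{0\leq2j\leq n-4-\tau}a_j*\dd\Delta^j\Scal,
\]
and the sum is empty if $n\leq6$. If $g\in\M_\tau$ has integrable scalar curvature and the flux of $U[g]$ has a limit, this limit is $c\,m_{\mathrm{ADM}}(g)$.
\end{enumerate}
\end{coro}
\begin{proof}
A natural integrand of relevant type has $2\leq w<n-1$. For $n\leq4$ this leaves only $n=4$ and $w=2$. In that case $f$ maps curvature tensors to $3$-forms, so equivariance under $-1\in\mathrm{SO}(4)$ forces $f=0$. As $2k<n$ forces $k=1$, the first point follows from Theorem~\ref{Thm: classification}.

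If $\tau>\frac{n-2}{2}$, no pair with $k\geq2$ and $w\geq1$ is relevant. Only the linear parts of $T^{(1)}$ and of $N$ then matter. The $\mathrm{SO}(n)$-invariant linear expressions in $h$ are spanned by the $\Delta^ih_{aa}$ and $\Delta^i\partial_a\partial_bh_{ab}$. The gauge invariant ones among them are spanned by the $\Delta^i(\partial_a\partial_bh_{ab}-\Delta h_{aa})$. The differential of the linear part of $N$ is a combination of these with $i\geq1$, because its weights are at least $3$. Proposition~\ref{Prop: null} now gives the formula, since $*\dd\Delta^j\Scal$ has type $(1,2j+3)$. For $n\leq6$ we have $\tau>n-4$.

Suppose that $\Scal\in L^1$, so that $m_{\mathrm{ADM}}(g)$ exists. Let $F_j(\rho)$ be the flux of $*\dd\Delta^j\Scal$ through $\rho S$. Let $\chi$ be a function equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Integration by parts gives
\[
\int_1^2F_j(\rho u)\chi'(u)\,\dd u=\pm\int\Scal\cdot\Delta_g^{j+1}\big(\chi(|x|/\rho)\big)\,\dd\mathrm{vol}_g=O(\rho^{-2j-2}).
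\]
Hence the only possible limit of $\sum a_jF_j$ is zero.
\end{proof}

The term $j=0$ is, up to a constant, the fourth order energy of~\cite{ALL22}. Such terms disappear, at every rate, if the order is restricted as in Lovelock's theorem. Let $\iota(x)=-x$, and call $U$ \emph{even} if $\int_{\rho S}(U[\iota^*g]-U[g])\to0$ for all $g\in\M_\tau$. A geometric integrand is automatically even when $n$ is even. When $n$ is odd, the condition says that the orientation of the chart does not matter.

\begin{coro}\label{Coro: Lovelock}
Let $U=U(g,\partial g,\partial^2g)$ be geometric and even. Then $U\sim\sum c_kT^{(k)}$, where $k$ runs over the positive integers satisfying~\eqref{window}.
\end{coro}
\begin{proof}
Replacing $H$ by $\iota^*H$ multiplies $\int_SU_{k,w}(H)$ by $(-1)^{w+1}$. The proof of Proposition~\ref{Prop: null} thus shows that the relevant components of even weight are closed.

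Let $w$ be odd and let $P=\dd U_{k,w}$ be as in Section~\ref{ssection: necessity}. It contains at most three derivatives of $h$ in each factor, and it is at most linear in the third derivatives. Choose a basis of $F_1$, homogeneous in weight, that contains a basis of $L$. Since $P$ has coefficients in $\Sym^kL$, each of its monomials in this basis has $k$ factors of weight at least $2$. At most one of them has weight $3$ and none has higher weight, so $w+1\in\{2k,2k+1\}$. As $w$ is odd, $w=2k-1$. Hence case (a) never occurs.
\end{proof}

\subsection{Tensor valued masses}

\begin{coro}\label{Coro: momentum}
Let $s=1$ and $n=3$. Every scalar geometric integrand is null. If $\frac12<\tau\leq1$, every covector valued geometric integrand is equivalent to a constant multiple of $\epsilon_{abcd}\,\omega^{bc}\wedge\theta^d$. At every other rate it is null.
\end{coro}
\begin{proof}
Relevant pairs have $w\leq1$, so there are no natural terms and only $k=1$ occurs. By Theorem~\ref{Thm: decomposition} and Pieri's rule,
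\[
\PP_1\otimes V\simeq\Sch_{(3,2,1)}V\oplus\Sch_{(2,2,2)}V\oplus\Sch_{(2,2,1,1)}V .
\]
Only the middle term has a fixed vector, so $(\PP_1\otimes V)^G$ is a line. It is spanned by $\epsilon_{abcd}\,\dot\Omega^{bc}\wedge\dd x^d$, which is a non-zero multiple of the Hodge dual of the linearised Einstein tensor. The result follows from Theorem~\ref{Thm: classification}.
\end{proof}

The linear part of Freud's superpotential has the same differential, up to a non-zero factor. By Proposition~\ref{Prop: null}, the invariant in Corollary~\ref{Coro: momentum} is therefore a multiple of the ADM energy-momentum.

\begin{rema}
For $s=0$ and $k=1$, Theorem~\ref{Thm: decomposition} gives the space of algebraic curvature tensors. Writing $\dot\omega_{ab}=\dot\omega_{abc}\,\dd x^c$, the corresponding invariant is
\[
\mathfrak{M}_{abcd}=\lim_{\rho\to\infty}\int_{\rho S}(\nu_c\,\dot\omega_{abd}-\nu_d\,\dot\omega_{abc})\,\dd S .
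\]
Its full trace is $m_{\mathrm{ADM}}$. Its trace-free Ricci part, and its Weyl part when $n\geq4$, are further invariants, and they take finite non-zero values. Indeed, let $\ell$ be a non-zero linear form on curvature tensors and write $\ell(\dot R)=Q^{ab}(\partial)h_{ab}$, with $Q^{ab}=Q^{ba}$. Let $\Gamma$ be a radial fundamental solution of $\Delta^2$ with second derivatives homogeneous of degree $2-n$, and take $h_{ab}=Q^{ab}(\partial)\Gamma$. The flux is then independent of $\rho$. After smoothing $\Gamma$ radially near the origin, $\ell(\mathfrak{M})$ is the integral of $\sum Q^{ab}(\partial)^2\Gamma$ over the unit ball. Averaging over rotations shows that this is the mean value of $\sum(Q^{ab})^2$ on the unit sphere, which is positive.
\end{rema}

\begin{rema}
The leading term of $T_\ell$ has the same differential as $\ell(\dot\Omega^k\,x\wedge\dd x^{n-2k-1})$, and hence the same flux. Every transgression of marginal type can thus be computed from the curvature and the position vector. For the ADM energy-momentum this is the formula of Ashtekar--Hansen~\cite{AH78}, and for the Gauss--Bonnet--Chern masses it is that of~\cite{WW17}. The uniqueness statements in Theorem~\ref{Thm: classification} show that the position vector cannot be removed from these formulae.
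\end{rema}

\end{document}
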